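\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restated}{Theorem \ref{main}}

\newcommand{\F}{\mathbb F_n}
\newcommand{\G}{\mathcal G_n}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[]{Roses and the automorphisms of the free splitting graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the Aramayona--Souto theorem that $\Out(\F)$ is the automorphism group of the free splitting graph when $n\ge 3$.
\end{abstract}
\maketitle

Let $\F$ be a free group of rank $n\ge 3$. Its free splitting graph $\G$ has a vertex for each one-edge free splitting of $\F$, and an edge for each two of these that have a common refinement. The purpose of this note is to give a short proof of the following result of Aramayona and Souto \cite{AS}:

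\begin{thm}\label{main}
For every $n\ge 3$, the action of $\Out(\F)$ on $\G$ identifies $\Out(\F)$ with the group $\Aut(\G)$ of all simplicial automorphisms of $\G$.
\end{thm}

The original proof reduces this to the Bridson--Vogtmann theorem on the spine of Outer space \cite{BV}. Later proofs are due to Bering and Leininger \cite{BL}, who exhaust the sphere complex by finite rigid sets, and to Hill, Kopreski, Rechkin, Shaji and Udall \cite{HKRSU}, who compare dual graphs of pants decompositions along flip moves. We need neither 3-manifolds nor Outer space. Beyond basic Bass--Serre theory \cite{Serre}, we use only Dunwoody's construction of a tree from a nested set and Nielsen's theorem on bases of $\F$.

The argument runs as follows. The link of a rose in $\G$ is a finite graph from which one can read off the $2n$ half-edges of the rose. Automorphisms of $\G$ preserve roses, because every other $n$-edge splitting has a vertex in its link whose star contains the star of another nearby vertex. They therefore also preserve the pairing of half-edges into petals, which is detected by asking when exchanging a petal gives another rose. So every automorphism agrees with an element of $\Out(\F)$ on the star of a rose, and this agreement survives a Nielsen move.

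The closest earlier argument is that of \cite{BL}, which also starts from the link of a rose. There, auxiliary spheres are used to recover the pairing, and the conclusion is spread along pants decompositions. The plan of working with roses and Nielsen moves goes back to \cite{BV}. The simplification offered here lies in the proofs of Lemmas \ref{roses}, \ref{local} and \ref{spread}.

\section{}
A {\em free splitting} is a minimal action of $\F$ on a simplicial tree $T$ other than a point, without inversions and with trivial edge stabilizers, considered up to equivariant isomorphism. We often describe it by the finite graph of groups $T/\F$. As usual, $T$ {\em refines} the splittings obtained from it by equivariantly collapsing edges. We call $T$ {\em natural} if the tree has no vertex of valence two. One-edge splittings have infinite vertex groups and so are natural.

Each edge of $T/\F$ gives a vertex of $\G$ by collapsing all the other edges. The set $C(T)$ of these vertices is a {\em clique}, that is, a finite non-empty set of pairwise adjacent vertices. The {\em star} $\st(C)$ of a clique $C$ consists of the vertices that are equal or adjacent to each member of $C$, and its {\em link} $\lk(C)$ is the subgraph spanned by $\st(C)\setminus C$.

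In this section we identify cliques with natural splittings. For an oriented edge $e$ of a tree $T$, let $\bar e$ be its reverse and let $T_e$ be the half-tree bounded by $e$ that contains its initial vertex. Write $e\le f$ if $T_e\subset T_f$. Distinct edges $e,f$ have the same terminal vertex exactly when $\bar f$ is an immediate successor of $e$, so the order and the involution determine the tree. The orders that occur were described by Dunwoody \cite{Dunwoody}; see also \cite[Section 1]{SS}:

\begin{thm}[Dunwoody]\label{dunwoody}
Let $E$ be a non-empty partially ordered set with an order-reversing involution $e\mapsto\bar e$ without fixed points. Suppose that, for all $e,f\in E$,
\begin{itemize}
\item $f$ is comparable with $e$ or with $\bar e$,
\item $e\le f$ and $e\le\bar f$ do not both hold, and
\item only finitely many $d\in E$ satisfy $e\le d\le f$.
\end{itemize}
Then $E$ is the set of oriented edges of a tree, with the order and involution described above.
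\end{thm}

The next lemma is due to Scott and Swarup \cite[Theorem 2.5]{SS}; compare \cite[Lemma 1.3]{HM} and the flag property in \cite{AS}. We include a proof by their method of almost invariant sets.

\begin{lem}\label{cliques}
The map $T\mapsto C(T)$ is a bijection from natural free splittings to cliques. If $T$ is natural, then distinct edges of $T/\F$ give distinct members of $C(T)$, and collapsing some of them yields the natural splitting corresponding to the others.
\end{lem}

\begin{proof}
We consider subsets of $\F$, and inclusions between them, modulo finite sets. Given a free splitting $T$ and a vertex $v\in T$, associate to each oriented edge $e$ its {\em side}
$$A_e=\{g\in\F : gv\in T_e\}.$$
It does not depend on $v$: if $e$ separates $gv$ from $gw$, then $g^{-1}e$ lies between $v$ and $w$, which happens for only finitely many $g$. Sides are infinite, since half-trees are unbounded and $T/\F$ is finite. Clearly $A_{ge}=gA_e$, the side $A_{\bar e}$ is the complement of $A_e$, and $A_e$ is unaffected by collapsing other orbits of edges. Moreover:
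\begin{itemize}
\item[(a)] If $A_e\subsetneq A_f$, then $e\le f$.
\item[(b)] $T$ is natural if and only if the map $e\mapsto A_e$ is injective.
\end{itemize}
Indeed, $A_e\subset A_f$ rules out both $e\le\bar f$ and $\bar e\le f$, so that $e$ and $f$ are comparable. This gives (a). For (b), note that if $e<f$ and the terminal vertex of $e$ has valence at least three, then $T_f\setminus T_e$ contains a half-tree and $A_e\neq A_f$. Conversely, the two edges at a vertex of valence two, suitably oriented, have the same side.

By (a) and (b), a natural splitting is determined by its set of sides, and hence by $C(T)$. The last sentence of the lemma follows from (b) as well.

It remains to realize a clique $\{S_1,\dots,S_k\}$. Let $E$ be the set of all sides of the $S_i$, with inclusion and complementation. The first condition of Theorem \ref{dunwoody} holds because any two members of $E$ are sides of a common splitting, and the second because sides are infinite. For the third, fix $A\subset B$ in $E$ and an index $i$. Write $A=A_e$ for an edge $e$ of a splitting $T'$ that refines $S_i$, and let $p\in S_i$ be the image of a vertex of $T'_e$. By (a), every half-tree of $S_i$ whose side strictly contains $A$ contains $p$. Choose $q\in S_i$ in the same way for the complement of $B$. An edge of $S_i$ whose side lies strictly between $A$ and $B$ separates $p$ from $q$, so there are only finitely many such edges.

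Thus $E$ is the set of oriented edges of a tree $T$, on which $\F$ acts. Collapsing the edges that are not sides of $S_i$ leaves a tree with the same ordered set of oriented edges as $S_i$, so it leaves $S_i$. Since every edge survives in some $S_i$, the action on $T$ is minimal, has no inversions and has trivial edge stabilizers, and the side of the edge $A\in E$ is $A$ itself. So $T$ is a natural free splitting with $C(T)=\{S_1,\dots,S_k\}$.
\end{proof}

From now on we do not distinguish between a natural splitting and its clique.

\section{}
Let $H$ be a set with $m\ge 5$ elements. A {\em split} of $H$ is a partition into two parts with at least two elements each. Two splits {\em cross} if each part of one meets each part of the other. Let $\Sigma(H)$ be the graph whose vertices are the splits, distinct splits being adjacent when they do not cross.

A split having a part with two elements is called a {\em pair}. As $m\ge5$, this part is unique, and we identify the pair with it. A pair crosses a split $P$ exactly when $P$ separates its two elements. Consequently,
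\begin{itemize}
\item[$(*)$] if $P\ne Q$ are splits, then some pair crosses $P$ but not $Q$,
\end{itemize}
since otherwise each part of $Q$ would lie in a part of $P$.

The following lemma is known \cite{AP,BL}. As in \cite{BL}, we reduce it to a statement about pairs.

\begin{lem}\label{splits}
If $H$ and $H'$ have $m\ge 5$ elements, then every isomorphism $\Sigma(H)\to\Sigma(H')$ is induced by a unique bijection $H\to H'$.
\end{lem}

\begin{proof}
The neighbors of a split correspond to the proper subsets of its parts that have at least two elements. If the parts have sizes $k$ and $m-k$, there are $2^k+2^{m-k}-m-4$ of these. So the pairs are the vertices of largest valence, and an isomorphism preserves them.

Distinct pairs cross if and only if they share an element, and four or more mutually crossing pairs must all share the same element. Hence the maximal families of at least four mutually crossing pairs are the families $\{D: h\in D\}$ with $h\in H$. It follows that a unique bijection $H\to H'$ agrees with the isomorphism on pairs. By $(*)$, it agrees with it on all splits.
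\end{proof}

A {\em rose} is a free splitting $R$ whose quotient has a single vertex, with trivial group. Its tree is the Cayley tree of a basis of $\F$, and its quotient has $n$ loops, the {\em petals}. Let $H_R$ be the set of the $2n\ge 6$ half-edges of the quotient. The two half-edges of a petal $a$ form a pair $D_a$.

Given a split $P$ of $H_R$, blow up the vertex to an edge, attaching one part of $P$ at each endpoint. We obtain a natural splitting $R_P$, whose new edge gives a vertex $s_P\in\lk(R)$.

\begin{lem}\label{link}
The map $P\mapsto s_P$ is an isomorphism $\Sigma(H_R)\to\lk(R)$. For a petal $a$, the clique $(R\setminus\{a\})\cup\{s_P\}$ is a rose if and only if $P$ crosses $D_a$.
\end{lem}

\begin{proof}
Let $u\in\lk(R)$. By Lemma \ref{cliques}, $R\cup\{u\}$ is a natural splitting in which collapsing the edge $u$ gives $R$. Its vertex groups are therefore trivial, and $u$ joins two distinct vertices of valence at least three. So it is some $R_P$, and the map is surjective.

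If $P\neq Q$ do not cross, we can blow up both at once and obtain a natural splitting. Hence $s_P$ and $s_Q$ are distinct and adjacent. Suppose that $P$ and $Q$ cross, and identify $H_R$ with the set of basis elements and their inverses. The reduced words whose first letter lies in a given part of $P$ form a side of $s_P$, and likewise for $Q$. The two sides of $s_P$ so obtained have infinite intersection with both of those of $s_Q$. This cannot happen for sides of a single splitting, so $s_P$ and $s_Q$ are neither equal nor adjacent.

Finally, $(R\setminus\{a\})\cup\{s_P\}$ is obtained from $R_P$ by collapsing $a$. It is a rose if and only if $a$ is not a loop in $R_P$, that is, if and only if $P$ crosses $D_a$.
\end{proof}

\section{}
We now show that automorphisms preserve roses. For the complex of non-separating spheres, Pandit \cite{Pandit} does this by deciding which links are finite. We compare stars instead, using an algebraic form of a fact that is also exploited in \cite{AS}: up to isotopy, a once-punctured $S^1\times S^2$ contains a single essential non-peripheral sphere.

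\begin{lem}\label{stars}
Suppose that $\F=\langle x\rangle*B$ with $x\ne1$. Let $t\in\G$ be this splitting, and let $s\in\G$ be the HNN splitting with vertex group $B$ and stable letter $x$. Then $\st(t)\subset\st(s)$.
\end{lem}

\begin{proof}
Let $u\in\st(t)$. Take a splitting that refines $t$ and $u$, and replace each vertex group by a wedge of circles. We get a graph $\Gamma$ with trivial vertex groups and with $t,u\in C(\Gamma)$. An edge giving $t$ cuts $\Gamma$ into two components, with fundamental groups $\langle x\rangle$ and $B$. Collapse the second component and a maximal tree in the first. What remains of the first is a single loop representing $x$, and this loop gives $s$. Hence $s,u\in C(\Gamma)$, and so $u\in\st(s)$.
\end{proof}

\begin{lem}\label{roses}
If $\phi\in\Aut(\G)$ and $R$ is a rose, then $\phi(R)$ is a rose.
\end{lem}

\begin{proof}
By Lemma \ref{cliques}, $\phi(R)$ is a splitting with $n$ edges. If its vertex groups are trivial, then its quotient is a graph of rank $n$ with $n$ edges, and we are done.

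Suppose instead that some vertex $v$ has a non-trivial group. This group is free, so we may write it as $\langle x\rangle*B_0$ with $x\ne1$. Refine $\phi(R)$ by keeping $B_0$ at $v$, joining $v$ by a new edge to a new vertex with trivial group, and attaching there a loop representing $x$. The new edge and the loop give vertices $t,s\in\st(\phi(R))$ as in Lemma \ref{stars}. The element $x$ is elliptic in $t$ and in every member of $\phi(R)$, but not in $s$. Hence $s\ne t$ and $s\in\lk(\phi(R))$.

By Lemma \ref{link}, $\phi^{-1}(s)=s_P$ for a split $P$ of $H_R$, while $\phi^{-1}(t)$ is either a petal of $R$ or is $s_Q$ for some $Q\ne P$. Choose a pair $D$ that crosses $P$; in the second case, use $(*)$ to choose it so that it does not cross $Q$. Then $s_D$ lies in the star of $\phi^{-1}(t)$ but not in that of $\phi^{-1}(s)$. This contradicts Lemma \ref{stars}.
\end{proof}

\section{}
We are ready for the main result:

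\begin{restated}
For every $n\ge 3$, the action of $\Out(\F)$ on $\G$ identifies $\Out(\F)$ with the group $\Aut(\G)$ of all simplicial automorphisms of $\G$.
\end{restated}

The first step is to determine what an automorphism does on the star of a rose.

\begin{lem}\label{local}
Let $\phi\in\Aut(\G)$ and let $R$ be a rose. There is a unique bijection $\pi:H_R\to H_{\phi(R)}$ with $\phi(s_P)=s_{\pi(P)}$ for every split $P$, and it satisfies $\pi(D_a)=D_{\phi(a)}$ for every petal $a$. In particular, $\phi$ agrees on $\st(R)$ with an element of $\Out(\F)$.
\end{lem}

\begin{proof}
The existence and uniqueness of $\pi$ follow from Lemmas \ref{roses}, \ref{link} and \ref{splits}. By Lemma \ref{roses}, applied to $\phi$ and to $\phi^{-1}$, the clique $(R\setminus\{a\})\cup\{s_P\}$ is a rose if and only if its image
$$\big(\phi(R)\setminus\{\phi(a)\}\big)\cup\{s_{\pi(P)}\}$$
is a rose. By Lemma \ref{link}, this says that $P$ crosses $D_a$ if and only if $\pi(P)$ crosses $D_{\phi(a)}$. So $\pi(D_a)$ and $D_{\phi(a)}$ are crossed by the same splits, and they are equal by $(*)$.

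Thus $\pi$ is an isomorphism between the quotient graphs of $R$ and $\phi(R)$. It determines an outer automorphism of $\F$ that takes each petal $a$ to $\phi(a)$ and each $s_P$ to $s_{\pi(P)}$.
\end{proof}

Suppose that $\alpha\in\Out(\F)$ acts trivially on $\G$, and let $R$ be a rose. By Lemma \ref{cliques}, $\alpha$ fixes the splitting $R$, and so is induced by an automorphism of its quotient graph. By the uniqueness in Lemma \ref{local}, this automorphism fixes every half-edge. Hence $\alpha$ is trivial, and $\Out(\F)\to\Aut(\G)$ is injective.

For surjectivity, Lemma \ref{local} allows us to compose a given automorphism with an element of $\Out(\F)$ so that it fixes the star of a rose pointwise. We are left with proving:

\begin{lem}\label{spread}
If $\phi\in\Aut(\G)$ fixes the star of one rose pointwise, then $\phi$ is the identity.
\end{lem}

\begin{proof}
Suppose that $\phi$ fixes $\st(R)$ pointwise, where $R$ is the rose of a basis $x_1,\dots,x_n$. Let $R'$ be the rose of the basis
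\begin{equation}\label{move}
x_1^{-1},\ x_1^{-1}x_2,\ x_3,\ \dots,\ x_n.
\end{equation}
We claim that $\phi$ fixes $\st(R')$ pointwise.

Let $\Gamma$ be the graph with two vertices $p,q$, three edges $a,b,c$ from $p$ to $q$, and $n-2$ loops at $q$. Mark it so that $x_1=\bar ab$, $x_2=\bar ac$, and the loops are $x_3,\dots,x_n$. Collapsing $a$ gives $R$ and collapsing $b$ gives $R'$. The petals of $R'$ lie in $\st(R)$ and so are fixed by $\phi$. Hence the permutation $\pi$ of $H_{R'}$ given by Lemma \ref{local} preserves every petal, and we need only show that it reverses none.

If $D$ is a pair in $H_{R'}$ with $s_D\in\st(R)$, then $\phi$ fixes $s_D$ and so $\pi(D)=D$. If the two half-edges in $D$ belong to different petals, it follows that neither petal is reversed. This applies to the following pairs:
\begin{itemize}
\item The half-edges of $a$ and $c$ at $p$. Here $s_D=b$ is a petal of $R$.
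\item The half-edge of $c$ at $q$ together with a half-edge of any loop at $q$. These two can already be pulled off $q$ in $\Gamma$, so $s_D$ and $R$ have a common refinement.
\end{itemize}
Every petal of $R'$ occurs in one of these pairs. So $\pi$ is the identity, which proves the claim.

By Nielsen's theorem \cite{Nielsen}, any two bases of $\F$ are related by a finite sequence of permutations, inversions of basis elements, and moves of the form \eqref{move}. Permutations and inversions do not change the rose, so $\phi$ fixes the star of every rose pointwise. Finally, every vertex of $\G$ lies in the star of some rose: refine it to a graph with trivial vertex groups and collapse a maximal tree. Hence $\phi$ is the identity.
\end{proof}

Theorem \ref{main} is proved.\qed

\end{document}
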